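\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,hyperref,cite}
\begin{document}

\thispagestyle{empty}
\centerline{\Large\bf Dark Superpartners at Any Loop Order}
\vspace*{20mm}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\centerline{\bf Abstract}
\vspace*{2mm}
Seidl has argued, at one loop, that superpartners coupled to ordinary matter only by gravity can cancel its vacuum energy. We prove that a decoupled sector can do this to any prescribed order of perturbation theory, for any theory of massive fields. The dark sector is a local, Lorentz-invariant effective theory with finitely many fields and no ghosts. One choice of its couplings works for every momentum cutoff and every periodic volume, although no symmetry enforces this choice. We also show that an exact discrete supersymmetry can always be realized in a box, but that in Seidl's Yukawa model it generically requires an exponentially growing dark spectrum.

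\newpage

\section{Introduction}

A hidden sector that cancels the vacuum energy of ordinary matter has to know all of our interactions while taking part in none of them. At one loop this difficulty is invisible, because it suffices to match the numbers and masses of bosons and fermions \cite{Pauli}. At two loops, however, a Yukawa coupling $Y$ already produces a new term proportional to $Y^2\Lambda^4$, where $\Lambda$ is the cutoff. A one-loop cancellation thus leaves nearly all of the cosmological constant problem \cite{WeinbergCC} in place.

In \cite{Seidl}, Seidl proposed that dark superpartners are related to the visible fields by an unbroken discrete supersymmetry. He argued that their masses stay degenerate at one loop in a Yukawa model, and applied the one-loop counting to the vacuum energy. Cancellations against a hidden sector have also been established at one loop in string theory \cite{AC,DPS}. Can a decoupled sector with positive energies and positive norms follow the visible one through all the higher loops?

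We show that it can, up to any order fixed in advance. The idea is that a supersymmetric sector has no vacuum energy, while its linear response to a small breaking term can have either sign. We design this response to equal any given visible Feynman graph, integrand included. The nonlinear terms are of higher order and are removed by repeating the step. The result is stated in (\ref{eq:main}).

Our derivation uses no result of \cite{Seidl}. In fact, the transformation given there is not unitary. In Sec.~\ref{sec:exact} we replace it by an exact one and determine what such a symmetry costs.

\section{Free Theory}\label{sec:free}

In this section, we specify the class of theories and the regulator. We then associate with any massive free field a pair of superfields with particularly simple propagators, and show that these describe particles of positive norm.

We use covariant Feynman rules for arbitrary spin \cite{WeinbergSpin}. A \emph{multiplet} of mass $m>0$ is a finite set of Hermitian fields $\varphi^a$ in a real representation of the Lorentz group. Tensor components commute and have $|a|=0$, while spinor components anticommute and have $|a|=1$. The propagator is ${\rm i}P^{ab}(p)/(p^2-m^2+{\rm i}0)$, where the numerator $P$ is a covariant polynomial that obeys
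\begin{subequations}\label{eq:conditions}
\begin{align}
P^{ab}(p)&=(-1)^{|a|}P^{ba}(-p),\label{eq:local}\\
P(p)^\dagger&=P(p)\quad\text{for real }p,\label{eq:hermitian}\\
P(p)&\geq0\quad\text{for }p^2=m^2,\ p^0>0.\label{eq:positive}
\end{align}
\end{subequations}
Covariance implies $P^{ab}=0$ unless $|a|=|b|$. By (\ref{eq:local}), the graded commutator is $P({\rm i}\partial)$ applied to the scalar commutator function, so the fields are local. By (\ref{eq:hermitian}) and (\ref{eq:positive}), they act on a Fock space with positive norm and positive energy. Examples are a scalar with $P=1$, a Majorana field with $P=(\gamma^\mu p_\mu+m)\gamma^0$ in a Majorana basis, a Proca field, and an auxiliary field with $P=p^2-m^2$.

A \emph{theory} consists of finitely many independent multiplets and an interaction $\mathcal L_{\rm int}$. The latter is a Hermitian, Lorentz-invariant polynomial in the fields and their derivatives, without a constant term. It is treated perturbatively and need not be renormalizable. The cutting rules \cite{Diagrammar} then involve only states of positive norm, which is what we mean by the absence of ghosts.

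We place the theory on a Euclidean four-torus of volume $\mathcal V$, with all fields periodic, and use the regulated propagators
\begin{equation}\label{eq:regulator}
P(p)D_m(p),\qquad D_m(p)=\frac{\chi_m(p)}{p_E^2+m^2},\qquad p^0={\rm i}p_4.
\end{equation}
Here $\chi_m$ is an arbitrary even, rapidly decreasing function, common to all fields of mass $m$. Every graph converges absolutely. The partition function $Z$ is the regulated form of ${\rm Tr}\,(-1)^Fe^{-\beta H}$, and we define
\begin{equation}\label{eq:rho}
\rho=-\frac{\ln Z}{\mathcal V}=\rho_0-\frac1{\mathcal V}\ln\Big\langle\exp\int d^4x\,\mathcal L_{\rm int}\Big\rangle.
\end{equation}
In infinite volume, where all our formulas also hold, $\rho$ is the vacuum energy density. Its free part is
\begin{equation}\label{eq:rho0}
\rho_0=\frac12\sum_m\big[n_{\rm B}(m)-n_{\rm F}(m)\big]\int_p\chi_m(p)\ln(p_E^2+m^2),
\end{equation}
where $\int_p=\mathcal V^{-1}\sum_p$, and $n_{\rm B}$ and $n_{\rm F}$ count the bosonic and fermionic particle states. One can always achieve $\rho_0=0$ by adding free scalars and Majorana fermions.

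Let us now construct the superfields. We introduce four real Grassmann coordinates $\theta_\alpha$, as in ordinary superspace \cite{SS}, and put
\begin{equation}
\Gamma(p)=\gamma^\mu p_\mu\gamma^0,\qquad\delta(\theta)=\theta_1\theta_2\theta_3\theta_4,\qquad\int d^4\theta\,\delta(\theta)=1.
\end{equation}
In a Majorana basis, $\Gamma(p)$ is real and symmetric for real $p$, and it equals $m{\bf 1}_4$ in the rest frame. Given a multiplet $\varphi$, we want Hermitian superfields $\Phi^a$ and $\Phi'^a$, with the statistics of $\varphi^a$, whose numerators are
\begin{subequations}\label{eq:super}
\begin{align}
\Phi\Phi\ \text{and}\ \Phi'\Phi':&\qquad P^{ab}(p)\exp\big(\theta\,\Gamma(p)\,\theta'\big),\label{eq:superK}\\
\Phi\Phi'\ \text{and}\ \Phi'\Phi:&\qquad m^2P^{ab}(p)\,\delta(\theta-\theta').\label{eq:superdelta}
\end{align}
\end{subequations}
We have to check that their components satisfy (\ref{eq:conditions}).

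Let $I\subset\{1,2,3,4\}$ have $k$ elements, and let $\theta^I$ be the corresponding ordered product. Define the signs $\sigma_k=(-1)^{k(k-1)/2}$ and $\tau_k=(-1)^{k(k+|a|)}$, and choose phases with $c_k^2=\sigma_k\tau_k$. We set
\begin{equation}
\Phi^a=\sum_Ic_k\theta^I\varphi^a_I,\qquad\Phi'^a=\sum_Ic_k\theta^I\varphi'^a_I.
\end{equation}
The Hermitian components carry $k$ additional antisymmetrized spinor indices and have Grassmann parity $|a|+k$. Since $(\theta^I\varphi^a_I)^\dagger=\sigma_k\tau_k\theta^I\varphi^a_I$, the superfields are Hermitian. Next, we use
\begin{align}
\exp(\theta\Gamma\theta')&=\sum_{|I|=|J|}\sigma_k\det\Gamma_{IJ}\,\theta^I\theta'^J,\nonumber\\
\delta(\theta-\theta')&=\sum_{I,J}(-1)^k\,{\rm sgn}(I,J)\,\theta^I\theta'^J.
\end{align}
Here ${\rm sgn}(I,J)$ is the sign of the permutation $(I,J)$ if $J$ is the complement $\bar I$, and zero otherwise. Moving $\theta'^J$ past $\varphi^a_I$ gives a factor $\tau_k$. Hence (\ref{eq:super}) is equivalent to the covariant component numerators
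\begin{align}
\varphi_I\varphi_J\ \text{and}\ \varphi'_I\varphi'_J:&\qquad P\,\delta_{|I||J|}\det\Gamma_{IJ},\nonumber\\
\varphi_I\varphi'_J\ \text{and}\ \varphi'_I\varphi_J:&\qquad m^2P\,C_{IJ},\qquad
C_{IJ}=\frac{(-1)^k\tau_k\,{\rm sgn}(I,J)}{c_kc_{4-k}}.
\end{align}
The minors are real and obey $\det\Gamma_{IJ}(p)=\det\Gamma_{JI}(p)=(-1)^k\det\Gamma_{JI}(-p)$. Furthermore, ${\rm sgn}(J,I)=(-1)^k{\rm sgn}(I,J)$, $\tau_{4-k}=\tau_k$, and $(c_kc_{4-k})^2=(-1)^k$, so that
\begin{equation}
C_{JI}=(-1)^kC_{IJ}=C_{IJ}^\ast.
\end{equation}
This proves (\ref{eq:local}) and (\ref{eq:hermitian}). By covariance, it is enough to test (\ref{eq:positive}) in the rest frame. There, for each value of $|a|$, the numerator splits into blocks acting on the pairs $(\varphi_I,\varphi'_{\bar I})$,
\begin{equation}\label{eq:block}
P\otimes\begin{pmatrix}m^k&m^2C_{I\bar I}\\m^2C_{I\bar I}^\ast&m^{4-k}\end{pmatrix}.
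\end{equation}
As $|C_{I\bar I}|=1$, the second factor has positive trace and zero determinant. This proves positivity, and it is the step that needs $m>0$.

We call the new multiplet the \emph{lift} of $\varphi$. The second factor in (\ref{eq:block}) has rank one, so the particle states of the lift are those of $\varphi$ tensored with the exterior algebra of ${\bf C}^4$. This algebra contains five singlets, four doublets, and one triplet of the rotation group. A lift therefore has $n_{\rm B}=n_{\rm F}$ and does not contribute to $\rho_0$. It preserves the mass and raises the highest spin by at most one.

We now have the fields of the dark sector and turn to their couplings.

\section{Interactions}\label{sec:interactions}

In this section, we build for any vacuum graph a nearly supersymmetric theory whose vacuum energy begins with precisely that graph.

By a \emph{graph} $G$ we mean a connected multigraph with $V\geq1$ vertices and the following data. Each edge $e$ carries its own independent multiplet $\varphi_e$ of mass $m_e$. Each vertex $v$ carries a Hermitian local scalar $O_v$, with one field factor, possibly differentiated, for each edge end at $v$. The value of the graph is
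\begin{equation}\label{eq:W}
W(G)=-\frac1{\mathcal V}\Big\langle\prod_v\int d^4x\,O_v(x)\Big\rangle.
\end{equation}
Every multiplet occurs twice in (\ref{eq:W}), so there is exactly one Wick pairing.

In any theory, the part of $\rho-\rho_0$ with $V$ vertices is a finite real linear combination of such values. To see this, write each homogeneous interaction as the diagonal of a multilinear form, which is again Hermitian and Lorentz invariant. The value of a connected Wick pairing does not change if every contracted pair is given its own copy of the multiplet.

Now choose in $G$ a spanning tree and a vertex $r$, the root. Replace each $\varphi_e$ by its lift. In the vertices, substitute $m_e^{-2}\Phi'_e$ for $\varphi_e$ at one end of each tree edge, and $\Phi_e$ for $\varphi_e$ at all other edge ends. This turns $O_v$ into a Hermitian scalar superfield $\hat O_v(x,\theta)$. We define the dark theory $\mathcal D(G;\epsilon,h)$ by
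\begin{equation}\label{eq:dark}
\mathcal L_{\rm int}=\epsilon\,\hat O_r(x,0)+h\sum_{v\neq r}\int d^4\theta\,\hat O_v(x,\theta),
\end{equation}
with real $\epsilon$ and $h$. Since $\delta(\theta)$ is real, even, and Lorentz invariant, this is a theory in the sense of Sec.~\ref{sec:free}. The first term breaks supersymmetry in the manner of a spurion \cite{GG}. The $\theta$-dependent factors in (\ref{eq:super}) are even, so Wick's theorem gives the same signs for the superfields as for the original fields. We sort the connected vacuum diagrams by the number of root vertices.

\emph{Diagrams without a root vanish.} This is the familiar vanishing of supersymmetric vacuum diagrams \cite{Zumino,GSR}, which we verify for our propagators and regulator. As $\Gamma$ is symmetric, $\theta\Gamma\theta=0$. We may therefore attach the exponential of (\ref{eq:superK}) also to the lines of type (\ref{eq:superdelta}). The $\theta$-dependence of a diagram is then a product of factors $\delta(\theta_u-\theta_v)$ times
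\begin{equation}
\exp\sum_{\text{lines }uv}\theta_u\Gamma(p_{uv})\theta_v,
\end{equation}
where $\theta_v$ now denotes the four coordinates at the vertex $v$. Under a common shift $\theta_v\to\theta_v+\zeta$, the exponent changes by $\sum\zeta\,\Gamma(p_{uv})(\theta_v-\theta_u)$. This is zero, because $\Gamma$ is linear in $p$ and momentum is conserved at each vertex. The integrand depends only on differences of the $\theta_v$, and its integral over all of them vanishes at fixed momenta.

\emph{Diagrams with one root have $V+2j$ vertices, with $j\geq0$.} Suppose that the vertex $v$ of (\ref{eq:dark}) is used $n_v$ times. The fields belonging to an edge between two different vertices $u$ and $v$ must contract among themselves, so $n_u+n_v$ is even. Since $G$ is connected and $n_r=1$, every $n_v$ is odd.

\emph{The diagram with one root and $V$ vertices equals $\epsilon h^{V-1}W(G)$.} Here every $n_v=1$, and the only pairing is that of (\ref{eq:W}). The momentum integrand of $G$ is multiplied by
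\begin{equation}\label{eq:one}
\int\prod_{v\neq r}d^4\theta_v\prod_{\text{tree}}\delta(\theta_u-\theta_v)\prod_{\text{other edges}}e^{\theta_u\Gamma(p_{uv})\theta_v}\,\Big|_{\theta_r=0}=1.
\end{equation}
Indeed, the delta functions on the spanning tree set every $\theta_v$ equal to $\theta_r=0$.

Altogether, the vacuum energy of $\mathcal D(G;\epsilon,h)$ is
\begin{equation}\label{eq:response}
\rho_{\mathcal D}=\epsilon h^{V-1}\Big[W(G)+\sum_{j\geq1}h^{2j}X_{1,V-1+2j}\Big]+\sum_{k\geq2}\sum_{l\geq0}\epsilon^kh^lX_{k,l},
\end{equation}
where $X_{k,l}$ is a finite real combination of values of graphs with $k+l$ vertices, whose edges carry the lifted multiplets. No momentum integral has been evaluated. The coefficients in these combinations are therefore independent of the torus and of the functions $\chi_m$.

Choosing the sign of $\epsilon$, we can cancel any one graph. It remains to control the new graphs that appear in (\ref{eq:response}).

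\section{Loop Corrections}\label{sec:loops}

We now prove the main result. Consider any visible theory with highest spin $s$ and interaction $\lambda\mathcal L_1+\lambda^2\mathcal L_2+\dots$, where $\lambda>0$. Counterterms may be included.

\emph{For every $N\geq1$, there is a dark theory, with finitely many fields and no coupling to the visible ones, such that}
\begin{equation}\label{eq:main}
\rho_{\rm vis}+\rho_{\rm dark}=\mathcal O(\lambda^{N+1})
\end{equation}
\emph{as a formal power series in $\sqrt\lambda$, simultaneously for all tori and all cutoff functions $\chi_m$. Its mass parameters are among the visible ones, and its spins are at most $s+1+\lceil\log_2N\rceil$. Its couplings are polynomials in $\sqrt\lambda$ and in the coefficients of the $\mathcal L_i$, and they vanish at $\lambda=0$.}

If all vertices have at least three legs, a connected $L$-loop graph has at most $2L-2$ vertices. Thus (\ref{eq:main}) covers any given number of loops.

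For the proof, we first cancel $\rho_0$ with free fields and write $\lambda=h^2$. The remaining vacuum energy is a series of terms
\begin{equation}\label{eq:term}
c\,h^nW(G),
\end{equation}
with real $c$ and finitely many terms at each order $n$. We call $x=n-V$ the \emph{excess} of the term. Visible terms have $n\geq2V$, and hence $x\geq1$.

To cancel (\ref{eq:term}), put $t_i=1/i$ for $i=1,\dots,N+1$, and solve
\begin{equation}\label{eq:vandermonde}
\sum_{i=1}^{N+1}a_i\,t_i^{V-1+2j}=\delta_{j0},\qquad j=0,\dots,N.
\end{equation}
This is the Vandermonde system of Richardson extrapolation, and it has a unique rational solution. We add the $N+1$ mutually decoupled theories
\begin{equation}\label{eq:step}
\mathcal D\big(G;\,-c\,a_ih^{x+1},\,t_ih\big).
\end{equation}
Their vacuum energies add. By (\ref{eq:response}) and (\ref{eq:vandermonde}), the diagrams with one root sum to
\begin{equation}
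-c\,h^nW(G)+\mathcal O(h^{n+2N+2}).
\end{equation}
A diagram with $k\geq2$ roots and $l$ other vertices is of order $k(x+1)+l$. It is again of the form (\ref{eq:term}), with excess
\begin{equation}\label{eq:doubling}
k(x+1)+l-(k+l)=kx\geq2x.
\end{equation}

In one round of the construction, we apply (\ref{eq:step}) to each of the finitely many terms with $n\leq2N+1$. By (\ref{eq:doubling}), all terms of these orders that are present after $R\geq1$ rounds have excess at least $2^R$. They also have at least two vertices, so $n\geq2^R+2$. None is left once $2^R\geq2N$, that is, after $R=1+\lceil\log_2N\rceil$ rounds. Each round adds finitely many fields, keeps the masses, and raises the highest spin by at most one. The coefficients $c$ are at every stage polynomials in the visible couplings. This proves (\ref{eq:main}).

The remainder in (\ref{eq:main}) still consists of terms with positive excess. We can therefore cancel its leading terms by a further finite block of fields, whose total contribution starts at order $\lambda^{N+1}$. Continuing in this way gives a countable sequence of blocks for which $\rho_{\rm vis}+\rho_{\rm dark}=0$ to all orders, with finitely many blocks contributing at each order.

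There is also a version with fixed visible couplings and bounded spin. Let $\rho^{(N)}_{\rm vis}$ be the visible series truncated at order $N$, and write its interaction terms as $c\,W(G)$. For an integer $q$, assign to each term $q^{2V}$ copies of $\mathcal D(G;-c\,q^{-V-1},q^{-1})$. The term $X_{k,l}$ in (\ref{eq:response}) is then multiplied by $(-c)^kq^{2V-k(V+1)-l}$. Including the free fields that cancel $\rho_0$, we obtain the power series in $1/q$
\begin{equation}\label{eq:fixed}
\rho_{\rm dark}=-\rho^{(N)}_{\rm vis}+\mathcal O(q^{-2}).
\end{equation}
Here all spins are at most $s+1$, whatever the value of $N$, and all dark couplings tend to zero as $q\to\infty$.

The general construction is far from economical. As an illustration, we give a small renormalizable solution at two loops for the visible sector of \cite{Seidl}. This sector contains a Majorana fermion $\Psi$ of mass $m$ and two real scalars of mass $m'$. After a rotation, one scalar is free and the other couples as
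\begin{equation}\label{eq:Yukawa}
\mathcal L_{\rm Y}=-\tfrac12Y\phi\,\overline\Psi\Psi.
\end{equation}
We take a dark Majorana field $\psi$ and real scalars $A,B$ of mass $m$, a Majorana field $\psi'$ and a real scalar $C$ of mass $m'$, and an auxiliary field $F$ with $P=p^2-m^2$. To cancel $\rho_0$, we add two free scalars of mass $m$, as well as a free scalar and a free Majorana field of mass $m'$. The dark interaction is
\begin{equation}\label{eq:example}
\mathcal L=-\frac{Y}{\sqrt2}A\overline\psi\psi'+\sqrt2\,Y\Big(\sqrt{m(2m+m')}\,A+F\Big)BC-\frac{2Y^2m^2}{m'^2}A^2B^2.
\end{equation}
Each sunset diagram is an integral of $Y^2D_m(p_1)D_m(p_2)D_{m'}(p_3)$ times a numerator, over Euclidean momenta with $p_1+p_2+p_3=0$. For (\ref{eq:Yukawa}) and the first two terms of (\ref{eq:example}), the numerators are, respectively,
\begin{equation}
m^2+p_1\cdot p_2,\qquad mm'+p_1\cdot p_3,\qquad p_1^2-m^2-mm'.
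\end{equation}
Their sum is zero. With the usual normalization $\chi_{m'}(0)=1$, the visible diagram with two fermion tadpoles gives $-2Y^2(m/m')^2(\int_pD_m)^2$, which is cancelled by the last term of (\ref{eq:example}). There are no other diagrams of order $Y^2$, and odd orders are absent. Hence $\rho_{\rm vis}+\rho_{\rm dark}=\mathcal O(Y^4)$.

Equation (\ref{eq:main}) says that $Z_{\rm vis}Z_{\rm dark}=1$ through order $N$, as it would for an unbroken supersymmetry. We ask next whether the symmetry itself can be realized.

\section{Exact Symmetry}\label{sec:exact}

In this section, we show that every visible sector admits an exact discrete supersymmetry with decoupled partners. We then prove that, for the model (\ref{eq:Yukawa}) with generic parameters, any such partner sector has an exponentially growing number of states.

We work with Hamiltonians in a box. Each sector has a conserved grading $(-1)^F$, a unique even ground state, and finitely many states below any energy. Energies are measured from the ground state. A \emph{discrete supersymmetry} is a unitary involution $U$ that commutes with $H_{\rm vis}+H_{\rm dark}$, fixes the vacuum, and reverses $(-1)^F$ on its orthogonal complement. The exchange $f\leftrightarrow a$ of fermionic and bosonic annihilation operators in \cite{Seidl} cannot be implemented by any unitary operator, since $f^2=0$ while $a^2\neq0$. The dark Yukawa vertex obtained from this exchange is, moreover, linear in an anticommuting field.

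An operator $U$ can nevertheless be found by adapting the bar construction of homological algebra \cite{EM}. Let $\Omega$ be the visible ground state and $\mathcal H_+$ its orthogonal complement. Take
\begin{equation}
\mathcal H_{\rm dark}=\bigoplus_{k\geq0}\mathcal H_+^{\otimes k}.
\end{equation}
A word $[\psi_1|\cdots|\psi_k]$ of visible eigenstates is assigned the sum of their energies, and $(-1)^k$ times the product of their gradings. Since the visible spectrum has a gap, there are finitely many words below any energy. For $\psi\in\mathcal H_+$ and $k\geq0$, define
\begin{equation}\label{eq:U}
U:\quad\psi\otimes[\psi_1|\cdots|\psi_k]\ \longleftrightarrow\ \Omega\otimes[\psi|\psi_1|\cdots|\psi_k].
\end{equation}
This pairs all vectors of an orthonormal eigenbasis except the vacuum, preserves the energy, and reverses the grading. Every visible level thus has an exactly degenerate dark partner, at any coupling strength. This dark sector, however, is built like a Fock space with infinite statistics \cite{Greenberg}, and its grading is not tied to spin. Note also that $U$ commutes with a constant shift of $H_{\rm dark}$, so it does not by itself fix the vacuum energy.

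To see that the large number of states cannot be avoided, let $z={\rm Tr}\,(-1)^Fe^{-\beta H}$, regarded as a formal sum over levels. Any discrete supersymmetry implies $z_{\rm vis}z_{\rm dark}=1$, a relation studied for free systems in \cite{Spector}. Therefore
\begin{equation}\label{eq:inverse}
z_{\rm dark}=\sum_{k\geq0}(1-z_{\rm vis})^k.
\end{equation}
Now put the model (\ref{eq:Yukawa}) in a periodic cube of side $\ell$ and keep the modes with $|{\bf p}|\leq\Lambda$. Assume that $m'/m$ is irrational. A sum of free one-particle energies that includes a moving particle is strictly decreasing in $\ell$. After excluding countably many values of $\ell$, a sum of free one-particle energies is therefore an integer multiple of $m$ only if all its terms belong to fermions at rest.

Let $E_1(Y)$ and $E_2(Y)$ be the excitation energies of the states that reduce at $Y=0$ to one and two fermions at rest. The first level stays doubly degenerate by cubic symmetry, and the second is simple. Thus
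\begin{equation}\label{eq:rest}
1-z_{\rm vis}=2e^{-\beta E_1}-e^{-\beta E_2}+\dots
\end{equation}
There are no first-order energy shifts, as the interaction is odd in $\phi$. At second order, the intermediate state contains one scalar. If this scalar moves, the vertex involves at most one fermion mode at rest. The shift is then affine in the occupation numbers of these modes and drops out of $E_2-2E_1$. The scalar zero mode couples to $\frac12\int d^3x\,\overline\Psi\Psi$, which equals the number $\nu$ of fermions at rest plus terms independent of the rest modes. It gives the shift $-Y^2(\nu+\text{const})^2/(2m'^2\ell^3)$, up to a constant. Consequently,
\begin{equation}\label{eq:binding}
E_2-2E_1=-\frac{Y^2}{m'^2\ell^3}+\mathcal O(Y^3).
\end{equation}

The interaction is linear in finitely many oscillators, with bounded coefficients. Hence $H_{\rm vis}(Y)$ is a self-adjoint analytic family of type (A) with compact resolvent. All eigenvalues of such a family can be labelled so that they are real-analytic in $Y$ \cite{Kato}. We restrict $Y$ to an interval around zero in which the ground state is unique. Outside a countable set of couplings, two finite sums of excitation energies agree only if they agree identically in $Y$.

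Suppose that such a sum equals $aE_1+bE_2$, with integers $a,b\geq0$. Setting $Y=0$ shows that it consists only of terms $E_1$ and $E_2$. By (\ref{eq:binding}), their numbers must be $a$ and $b$. From (\ref{eq:inverse}) and (\ref{eq:rest}), the coefficient of $e^{-\beta(aE_1+bE_2)}$ in $z_{\rm dark}$ is thus
\begin{equation}\label{eq:count}
(-1)^b\,2^a\binom{a+b}{a}.
\end{equation}
The number of dark states at this energy is at least the modulus of (\ref{eq:count}). Summing over $a+b=k$, we conclude that \emph{every decoupled sector that realizes a discrete supersymmetry has at least $3^k$ states of energy at most $k\max(E_1,E_2)$, for all $k$.} Its thermal partition function diverges whenever $2e^{-\beta E_1}+e^{-\beta E_2}\geq1$. At weak coupling, this bounds the dark temperature by approximately $m/\ln(1+\sqrt2)$.

The same count applies in Hamiltonian perturbation theory. Suppose that the dark levels are formal power series in $\sqrt Y$, starting from the spectrum of finitely many massive free fields, and that $z_{\rm vis}z_{\rm dark}=1$ holds to all orders. At each unperturbed excitation energy, all power sums of the level shifts then agree between even and odd states. By Newton's identities, the levels themselves agree as power series. Equation (\ref{eq:count}) follows as before, and gives at least $3^k$ free dark states of energy at most $2km$. This is impossible, since the free partition function is finite at every temperature. In this Hamiltonian setting, no fixed finite field content achieves the identity to all orders.

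Having compared the two realizations, we return to the local one and discuss its meaning for cosmology.

\section{Cosmological Implications}

\subsection{Dark Matter}

The sectors of Sec.~\ref{sec:loops} share no field with the visible theory. In the absence of gravity, they leave every visible correlation function unchanged. They also contain stable particles. Reversing the signs of all multiplets along a cycle of $G$ is a symmetry of (\ref{eq:dark}), and the lightest odd particle cannot decay. The abundance of these particles depends on initial conditions, and we make no prediction for it.

\subsection{Dark Energy}

A single number can always be cancelled by a constant in the Lagrangian. Equation (\ref{eq:main}) is much stronger, because it is an identity between functionals of $\chi_m$ and of the torus. Through order $N$, it removes the quartic, quadratic, and logarithmic divergences, the finite threshold terms, and the Casimir energy. Taking $\chi_m$ to be supported in a momentum shell shows that integrating out this shell generates no vacuum energy. No readjustment is needed when the cutoff is moved.

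The self-energies are constrained as well. Differentiating (\ref{eq:main}) with respect to $\chi_m(p)$ opens one line of each graph. For each mass $m$ and each $p\neq0$, the supertrace of $P(p)$ times the amputated two-point function, taken over both sectors, therefore vanishes through order $N$. This is a sum rule, and it does not assert a pairing of individual pole masses.

The proof used only that the visible interaction terms are real combinations of the values $W(G)$. This is also true for gauge theories in Feynman gauge, once every massless line is given an infrared regulator mass. The vector numerator is a difference of two numerators that obey (\ref{eq:conditions}),
\begin{equation}
-\eta^{\mu\nu}=\Big(-\eta^{\mu\nu}+\frac{p^\mu p^\nu}{m^2}\Big)-\frac{p^\mu p^\nu}{m^2}.
\end{equation}
Faddeev--Popov lines are scalar lines up to an overall sign of the graph, and $\rho_0$ keeps the form (\ref{eq:rho0}) with integer coefficients. The cancellation in (\ref{eq:main}) hence extends to the regulated perturbation series of the standard model.

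These results do not solve the cosmological constant problem. The relations between dark and visible couplings are imposed, and a bare cosmological constant remains allowed. Graviton loops, nonperturbative condensates, and strictly massless fields are not treated. The general dark sector is a cutoff theory with massive higher-spin fields, for which we offer no ultraviolet completion. Its number of species grows rapidly with $N$, which would lower the scale of quantum gravity \cite{Dvali}. We have also not bounded the coefficient of the remainder in (\ref{eq:main}), and we therefore quote no numerical suppression factor.

\section{Conclusions}

We have shown that locality, Lorentz invariance, positivity, and complete decoupling put no limit on the order to which a dark sector can cancel the vacuum energy of massive visible fields. This extends the cancellation proposed in \cite{Seidl} from one loop in a Yukawa model to any order and arbitrary polynomial interactions. The Fermi--Bose degeneracy sought there can be made exact, but in that model it generically requires an exponentially growing spectrum.

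The closest field theory result known to us is that of Kamenshchik, Starobinsky, Tronconi, Vardanyan, and Venturi \cite{KSTVV}. Following a discussion of Pauli's sum rules with interactions by Visser \cite{Visser}, they found nonsupersymmetric models in which the cancellation survives at two loops. Their bosons and fermions cancel within one interacting sector. In string theory, vanishing one-loop vacuum energies without supersymmetry go back to \cite{KKS}, and new examples have appeared recently \cite{LMT}. Dudas, Parameswaran, and Serra \cite{DPS} cancel visible against hidden branes at one loop. Angelantonj and Cardella \cite{AC} also treated genus $3/2$ and gave heuristic arguments for higher genus, but noted that the field theory of their massless states has a nonzero two-loop term. These string models derive their spectra from a fundamental theory, which our construction does not. Extensive Fermi--Bose cancellations also occur in gauge theories with infinitely many colors \cite{CSU}.

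Matter loops can be cancelled to all orders by a copy of the visible sector with negative energies \cite{ghost}, or made harmless by a modification of gravity \cite{sequester}. Equation (\ref{eq:main}) needs neither. We are not aware of an earlier cancellation at arbitrary order, graph by graph, by decoupled fields of positive norm and energy.

Superfields, spurions, and the vanishing of supersymmetric vacuum diagrams are standard, and the division of a graph into tree lines and remaining lines is familiar from stochastic quantization \cite{PW}. The new steps are the positive-norm realization of (\ref{eq:super}) for an arbitrary multiplet, the resulting identity (\ref{eq:response}), and the terminating iteration based on (\ref{eq:doubling}). It remains open whether renormalizable dark sectors such as (\ref{eq:example}) exist at every order, and whether some dynamics can select the required couplings.

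\end{document}
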